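# Selection and mutation in a shifting and randomly fluctuating environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a non-local Lotka–Volterra equation for a phenotypically structured population whose fitness landscape drifts linearly and fluctuates. Figueroa Iglesias and Mirrahimi described its small mutation limit for periodic fluctuations, one trait and one fitness peak. We obtain the Hamilton–Jacobi limit, the concentration of the population and its size for every stationary ergodic environment, in every dimension and for any set of peaks. For finitely many non-degenerate peaks, and under a central limit assumption, we then expand the mean population size and the critical speed to first order. The coefficient contains two contributions that vanish in periodic environments: one from tracking the fluctuations near a peak, and one from switching between peaks. The dominant trait is in general random, and we identify its law. The moment exponent in our assumption is sharp, and no expansion holds under ergodicity alone.

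## 1. Introduction

### 1.1. Model and motivations

Consider a population structured by a trait $x\in\mathbb R^d$. Its fitness landscape moves with velocity $\varepsilon c$ and depends on an environmental state $e(t)$. In the frame of the landscape, the density solves

$$
\partial_t n-\varepsilon c\cdot\nabla n-\varepsilon^2\Delta n=n\,[a(e(t),x)-\rho(t)],\qquad \rho(t)=\int_{\mathbb R^d}n(t,x)\,dx. \tag{1.1}
$$

Here $\varepsilon^2$ is the mutation rate and $\rho$ is the population size, which also measures competition. We ask where the population concentrates as $\varepsilon\to0$, how large it is, and which speeds it tolerates when $e$ is random.

### 1.2. Related works

Figueroa Iglesias and Mirrahimi [1] answered these questions for periodic $e$ and $d=1$. They assume that the averaged growth rate $\bar a$ has one maximum point $x_m$, and that $\bar a=\bar a(x_m)-c^2/4$ has one solution to the left of $x_m$. They prove concentration on this solution and the expansion
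$$\bar\rho_\varepsilon=\bar a(x_m)-c^2/4-\varepsilon\sqrt{-\bar a''(x_m)/2}+o(\varepsilon)$$
of the mean size. They leave random environments open. Periodic problems without shift are treated in [2, 3, 4], and the Hamilton–Jacobi method is developed in [5].

Several peaks have been considered without fluctuations, by Lorenzi and Pouchol [6] and, with a shift, by Duong, Spill and van Rensburg [7]. In [7] the limit is shown to be a combination of Dirac masses at lagged optima, and the flattest peaks are singled out for a reweighted density. For a quadratic landscape with a moving optimum there are explicit formulas [8, 9], in which the benefit of tracking a random optimum is already visible. Principal Lyapunov exponents of random parabolic equations are studied in [10].

The benefit of rare switching between equally fit states is known for products of random matrices. Steinsaltz and Tuljapurkar [11] give its order of magnitude. Sharp $2\times2$ results, motivated by the random field Ising chain, are in [12, 13]. Formula (1.7) below is a counterpart of these results. To our knowledge, the small mutation limit of (1.1) has not been determined for a general random landscape, even with one peak.

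We take the Liouville transformation and the exterior barrier from [1]. We also adapt classical ideas: correctors from homogenization, the Li–Yau and Donsker–Varadhan inequalities, calibrated curves from weak KAM theory, and the Agmon distance and harmonic approximation [14].

### 1.3. Mathematical assumptions

Let $e(t)=e(\tau_t\omega)$, where $(\tau_t)_{t\in\mathbb R}$ is a measurable, measure preserving, ergodic flow on a probability space. Periodic and quasi-periodic environments with a uniformly distributed phase are included. We write $a(t,x)$ for $a(e(t),x)$ and set
$$
\bar a=\mathbb E\,a(0,\cdot),\quad \tilde a=a-\bar a,\quad A=\sup\bar a,\quad V=A-\bar a,\quad \mathcal M=\{V=0\},\quad A_c=A-\tfrac{|c|^2}4 .
$$

**(H1)** The function $a$ is measurable, and $\|a(e,\cdot)\|_{C^3(\mathbb R^d)}\le d_0$ for all $e$.

**(H2)** There are $\delta,R_0>0$ such that $a(e,x)\le A_c-\delta$ for all $e$ and all $|x|\ge R_0$.

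Assumption (H2) is the limiting form of (Hc) in [1]. The velocities satisfying it form an open ball, and we call them admissible. We put $B=B_{R_0}$. The initial datum $n_0\in L^1\cap L^\infty$ is nonnegative, nonzero and independent of $\varepsilon$.

The finer results use two more assumptions.

**(H3)** $\mathcal M=\{x_1,\dots,x_N\}$, and each Hessian $\nabla^2\bar a(x_i)$ is negative definite.

**(H4)** There is $p>2$ such that, for all $R,T>0$,
$$\mathbb E\Big\|\int_0^T\tilde a(t,\cdot)\,dt\Big\|_{C^2(B_R)}^p\le C_RT^{p/2}.$$
Moreover, as $T\to\infty$, the process
$$\sigma\mapsto T^{-1/2}\int_0^{T\sigma}\big(\tilde a(t,x_i),\nabla\tilde a(t,x_i)\big)_{i\le N}\,dt$$
converges in law to a centered, possibly degenerate, Brownian motion $(W_i,W_i')_{i\le N}$.

Assumption (H4) holds for irreducible finite Markov chains. It holds for periodic environments with $W=W'=0$. With $\Sigma_i$ the covariance matrix of $W_i'(1)$, define
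$$
P_i=\big(-\tfrac12\nabla^2\bar a(x_i)\big)^{1/2},\qquad \beta_i=\tfrac14\operatorname{tr}(P_i^{-1}\Sigma_i),\qquad \gamma_i=\beta_i-\operatorname{tr}P_i .
$$

### 1.4. Preliminary results

**Proposition 1.1 (Long time behavior).** *Assume (H1) and (H2). There are deterministic numbers $\Lambda_\varepsilon$, independent of $c$ and $n_0$, with $\Lambda_\varepsilon\to A$ as $\varepsilon\to0$, such that for small $\varepsilon$, almost surely,*
$$
\bar\rho_\varepsilon:=\lim_{t\to\infty}\frac1t\int_0^t\rho=\Big(\Lambda_\varepsilon-\frac{|c|^2}4\Big)_+ . \tag{1.2}
$$
*If $|c|^2>4\Lambda_\varepsilon$, then $\rho(t)\to0$.*

Among admissible velocities, the critical speed is therefore $c_\varepsilon^*=2\sqrt{(\Lambda_\varepsilon)_+}$.

The Agmon distance is
$$
D(x,y)=\inf\int_0^T\Big(\tfrac14|\dot\xi|^2+V(\xi)\Big)ds,
$$
where the infimum is over $T>0$ and paths $\xi$ from $y$ to $x$. It is symmetric, it satisfies the triangle inequality, and $|\nabla_xD|\le\sqrt V$ almost everywhere. For $d=1$ it equals $|\int_y^x\sqrt V|$. Under (H3) we put $D_{ij}=D(x_i,x_j)$, which is positive for $i\ne j$, and $D_*=\max D_{ij}$.

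Given a continuous path $Y$ in $\mathbb R^N$, let
$$
H_{ij}(\sigma',\sigma)=\sup\Big\{\sum_{k=0}^n\big[Y_{i_k}(\sigma_{k+1})-Y_{i_k}(\sigma_k)\big]-\sum_{k=1}^nD_{i_ki_{k-1}}\Big\}. \tag{1.3}
$$
The supremum is over all *itineraries*, that is, times $\sigma'=\sigma_0\le\dots\le\sigma_{n+1}=\sigma$ and indices $j=i_0,\dots,i_n=i$. A lineage thus collects the increments of $Y_k$ while it sits at $x_k$, and pays the Agmon distance when it changes peak. Unless stated otherwise, $H$ is built from $Y_i(\sigma)=\gamma_i\sigma+W_i(\sigma)$, with $W$ two-sided.

### 1.5. The main results and the plan of the paper

Let $n_\varepsilon$ solve (1.1) with datum $n_0$ at time $-T_\varepsilon$. By stationarity, $n_\varepsilon(0,\cdot)$ has the law of a population that has evolved for a time $T_\varepsilon$. Put
$$f_\varepsilon=n_\varepsilon/\rho_\varepsilon,\qquad \psi_\varepsilon=\varepsilon\log f_\varepsilon .$$
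When $\bar a(x)>0$, the positive stationary solution of $\dot\varrho=\varrho\,(a(t,x)-\varrho)$ is
$$
\varrho(t,x)=\Big(\int_{-\infty}^te^{-\int_r^ta(r',x)dr'}dr\Big)^{-1}.
$$

**Theorem 1.2 (Asymptotic behavior).** *Assume (H1), (H2) and $\varepsilon T_\varepsilon\to\infty$. The following hold almost surely.*

*(i) Every sequence $\varepsilon\to0$ has a subsequence along which $\psi_\varepsilon(s/\varepsilon,x)$ converges, locally uniformly in $(s,x)$, to a function*
$$
\psi(x)=\max_{z\in\mathcal M}\{u(z)-D(x,z)\}-\tfrac12c\cdot x,\qquad u(z)=\psi(z)+\tfrac12c\cdot z. \tag{1.4}
$$
*This function is a viscosity solution of $-|\nabla\psi+c/2|^2=\bar a-A$, with $\max\psi=0$ and $\{\psi=0\}\subset\{\bar a=A_c\}$. The mass of $f_\varepsilon(s/\varepsilon,\cdot)$ outside any neighborhood of $\{\psi=0\}$ tends to zero, locally uniformly in $s$.*

*(ii) Let $A_c>0$ and $K=\{x\in\bar B:\bar a(x)\ge A_c/2\}$. For every $t$,*
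$$
\frac1{\rho_\varepsilon(t)}-\int_K\frac{f_\varepsilon(t,x)}{\varrho(t,x)}\,dx\longrightarrow0 . \tag{1.5}
$$

*(iii) If $\mathcal M=\{x_m\}$, the whole family converges to $\psi=-D(\cdot,x_m)-c\cdot x/2+\mathrm{const}$. For almost every admissible $c$ (all but countably many if $d=1$), $\psi$ has a single maximum point $\bar x$. Whenever it does and $A_c>0$, we have $n_\varepsilon(t,\cdot)\rightharpoonup\varrho(t,\bar x)\,\delta_{\bar x}$ for every $t$.*

**Theorem 1.3 (Asymptotic expansions).** *Assume (H1)–(H4). The limit*
$$\Gamma=\lim_{S\to\infty}\frac1S\,\mathbb E\max_{i,j}H_{ij}(0,S)$$
*exists, and $\Lambda_\varepsilon=A+\varepsilon\Gamma+o(\varepsilon)$. In particular, if $A_c>0$,*
$$
\bar\rho_\varepsilon=A-\frac{|c|^2}4+\varepsilon\Gamma+o(\varepsilon),\qquad c^*_\varepsilon=2\sqrt A+\varepsilon\frac{\Gamma}{\sqrt A}+o(\varepsilon). \tag{1.6}
$$
*If $N=1$ or $W=0$, then $\Gamma=\max_i\gamma_i$. If $N=2$ and $\vartheta:=\operatorname{Var}(W_1(1)-W_2(1))>0$, then, with $\lambda=\gamma_1-\gamma_2$,*
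$$
\Gamma=\frac{\gamma_1+\gamma_2}2+\frac\lambda2\coth\frac{2\lambda D_{12}}{\vartheta}. \tag{1.7}
$$
*For $\lambda=0$ this reads $\Gamma=\gamma_1+\vartheta/(4D_{12})$.*

To determine the values $u(x_i)$ in (1.4), we need the peaks to be distinguishable.

**(H5)** For some $\mathbf v$ in the range of the covariance matrix of $W(1)$, the vector $\gamma+\mathbf v$ has a unique largest coordinate.

This holds if $\gamma$ has a unique largest coordinate. It also holds if the processes $Y_i$ are pairwise distinct.

**Theorem 1.4 (Selection among the peaks).** *Assume (H1)–(H5) and $\varepsilon^2T_\varepsilon\to\infty$. Almost surely, $H_{ij}(-S,0)-H_{1j}(-S,0)$ takes, for all large $S$, a value $U_i$ independent of $j$ and $S$. The function $\psi_\varepsilon(0,\cdot)$ converges in law, for locally uniform convergence, to*
$$
\psi(x)=\max_i\{U_i-D(x,x_i)\}-\tfrac12c\cdot x+\mathrm{const},\qquad\max\psi=0 .
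$$
*For almost every admissible $c$, this function has almost surely a single maximum point $\bar x$. Whenever this is so, $f_\varepsilon(0,\cdot)$ converges in law to $\delta_{\bar x}$. In the setting of (1.7), $U_1-U_2$ has a density proportional to $e^{2\lambda y/\vartheta}$ on $[-D_{12},D_{12}]$.*

The first of the additional assumptions on the noise cannot be weakened to $p=2$.

**Proposition 1.5 (Sharpness).** *There is an environment satisfying (H1)–(H3), and (H4) with $p=2$, for which $\liminf(\Lambda_\varepsilon-A)/\varepsilon>\Gamma$. Moreover, for any function $r(\varepsilon)\to0$, there is an environment satisfying (H1)–(H3) with $\Lambda_\varepsilon-A\ge r(\varepsilon)$ for small $\varepsilon$.*

In the setting of [1], solutions converge to the periodic one as time tends to infinity. Taking $T_\varepsilon$ large in Theorem 1.2 therefore recovers the convergence and identification results of [1]. Theorem 1.3 recovers its expansion at a non-degenerate maximum.

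We do not determine the weights of the Dirac masses at the exceptional velocities, the values $u(x_i)$ when (H5) fails, or the order of the correction at degenerate peaks.

Section 2 proves Proposition 1.1. Sections 3 and 4 prove Theorem 1.2, and Sections 5 and 6 prove Theorems 1.3 and 1.4. Section 7 contains an example and the proof of Proposition 1.5. The properties of $H$ are collected in the Appendix. Throughout, $\varepsilon$ is small and $C$ denotes constants independent of $\varepsilon$. Equations hold for almost every time.

## 2. The behavior in long time

### 2.1. Liouville transformation

For a population started at time $t_0$, let $m$ solve
$$
\partial_tm-\varepsilon c\cdot\nabla m-\varepsilon^2\Delta m=(a-A_c)m,\qquad m(t_0)=n_0, \tag{2.1}
$$
and let $\mu=\int m\,dx$. Then
$$
\frac n\rho=\frac m\mu,\qquad \rho(t)=\frac d{dt}\log\Big(1+\int_{t_0}^te^{A_c(r-t_0)}\mu(r)\,dr\Big). \tag{2.2}
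$$
The function $M=me^{c\cdot x/2\varepsilon}$ solves $\partial_tM=\varepsilon^2\Delta M+(a-A)M$. We denote the propagator of this equation by $\mathcal U$.

In the slow time $s=\varepsilon t$, with $s_0=\varepsilon t_0$, the function $w(s,x)=\varepsilon\log M(s/\varepsilon,x)$ satisfies
$$
\partial_sw=\varepsilon\Delta w+|\nabla w|^2-V+\partial_sZ,\qquad Z(s,x)=\varepsilon\int_0^{s/\varepsilon}\tilde a(t,x)\,dt. \tag{2.3}
$$
By Birkhoff's theorem and the compactness given by (H1), almost surely, for every $R$,
$$
\sup_{s\in\mathbb R}\frac{\|Z(s,\cdot)\|_{C^2(B_R)}}{1+|s|}\longrightarrow0\quad\text{as }\varepsilon\to0. \tag{2.4}
$$

### 2.2. Basic inequalities

Let $\varphi\in C_c^\infty(\mathbb R^d)$ be even, with $\|\varphi\|_2=1$. Given a Lipschitz path $\xi$, write
$$\langle F\rangle(s)=\int F\big(s,\xi(s)+\sqrt\varepsilon z\big)\varphi(z)^2\,dz .$$

**Lemma 2.1.** *(a) For $s\ge s_0+\varepsilon$ and $h>0$,*
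$$
w(s+h,y)\ge w(s,x)-\frac{|x-y|^2}{4h}-C(h+\varepsilon). \tag{2.5}
$$
*(b) For $s\ge s_0+1$, we have $\nabla^2w(s,\cdot)\ge-C$.*

*(c) For $s_0+\varepsilon+\sqrt\varepsilon\le s_1\le s_2$ and any points $x',x''$,*
$$
\begin{aligned}
w(s_2+\sqrt\varepsilon,x'')-w(s_1-\sqrt\varepsilon,x')\ge{}&\int_{s_1}^{s_2}\Big(\langle\partial_sZ-V\rangle-\tfrac14|\dot\xi|^2-\varepsilon\|\nabla\varphi\|_2^2\Big)ds\\
&-\frac{|x'-\xi(s_1)|^2+|x''-\xi(s_2)|^2}{2\sqrt\varepsilon}-C_\varphi\sqrt\varepsilon .
\end{aligned} \tag{2.6}
$$

*Proof.* (a) Since $|a-A|\le2d_0$, we may compare $M$ from above and below with the heat flow started at slow time $s-\varepsilon$. The kernels $G_h(x)=(4\pi\varepsilon h)^{-d/2}e^{-|x|^2/4\varepsilon h}$ satisfy
$$
G_{\varepsilon+h}(y-z)\ge(1+h/\varepsilon)^{-d/2}e^{-|x-y|^2/4\varepsilon h}\,G_\varepsilon(x-z).
$$
This gives (2.5).

(b) Write the Feynman–Kac formula on $[s-1,s]$ with a standard Brownian bridge $\mathsf b$. It expresses $M(s/\varepsilon,x)$ as a positive mixture, over $y$ and $\mathsf b$, of the functions
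$$
\exp\frac1\varepsilon\Big(-\frac{|x-y|^2}4+\int_0^1a\Big(\frac{s-1+r}\varepsilon,(1-r)y+rx+\sqrt{2\varepsilon}\,\mathsf b_r\Big)dr\Big).
$$
After multiplication by $e^{C|x|^2/\varepsilon}$, each of them is log-convex in $x$. Mixtures of log-convex functions are log-convex.

(c) Let $\Phi=\varepsilon^{-d/4}\varphi((x-\xi(s))/\sqrt\varepsilon)$. By (2.3) and an integration by parts,
$$
\frac d{ds}\langle w\rangle=\langle\partial_sZ-V\rangle+\int|\Phi\nabla w|^2+2\Phi\nabla w\cdot\big(\tfrac12\Phi\dot\xi-\varepsilon\nabla\Phi\big)\,dx .
$$
The last integral is at least
$$-\|\tfrac12\Phi\dot\xi-\varepsilon\nabla\Phi\|_2^2=-\tfrac14|\dot\xi|^2-\varepsilon\|\nabla\varphi\|_2^2 .$$
Integrate in $s$, and use (2.5) with $h=\sqrt\varepsilon$ at both ends. ∎

Take $\xi\equiv z\in\mathcal M$ in (2.6). Since $\varphi$ is even, $\langle\partial_sZ-V\rangle\ge\partial_sZ(s,z)-C\varepsilon$. Together with (2.5) this gives, for $x,x'\in\bar B_R$ and $s_0+\varepsilon\le s'\le s-1$,
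$$
w(s,x)\ge w(s',x')+Z(s,z)-Z(s',z)-C_R-C\varepsilon(s-s'). \tag{2.7}
$$

Next we bound the tails. Let $I$ solve (2.1) with $a-A_c$ replaced by $-\delta$. Put
$$
\kappa=\Big(\frac{|c|^2}4+\frac\delta2\Big)^{1/2}>\frac{|c|}2,\qquad w^*(s)=\sup_{s_0<s'\le s}\Big\{\max_{\bar B}w(s',\cdot)-\frac\delta2(s-s')\Big\}.
$$
Then
$$
M(s/\varepsilon,x)\le e^{(w^*(s)+\kappa(R_0-|x|))/\varepsilon}+e^{c\cdot x/2\varepsilon}I(s/\varepsilon,x). \tag{2.8}
$$
This is obvious in $\bar B$. Outside $\bar B$, by (H2), both $e^{-\delta t/2-\kappa|x|/\varepsilon}$ and $e^{c\cdot x/2\varepsilon}I$ are supersolutions. The comparison principle on $[t_0,s/\varepsilon]\times(\mathbb R^d\setminus\bar B)$ then gives (2.8).

### 2.3. Proof of Proposition 1.1

Let $g(t',t)=\inf_{B_1}\mathcal U(t,t')\mathbf 1_{B_1}$. This quantity is supermultiplicative, and $|\log g(t',t)|\le C_\varepsilon(1+t-t')$. By Kingman's theorem, $t^{-1}\log g(0,t)$ converges almost surely and in $L^1$ to a constant, which we call $\Lambda_\varepsilon-A$. Since $\|\mathcal U(t,t')1\|_\infty$ is submultiplicative and dominates $g$, for every $T>0$ we have
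$$
\frac1T\,\mathbb E\log g(0,T)\le\Lambda_\varepsilon-A\le\frac1T\,\mathbb E\log\|\mathcal U(T,0)1\|_\infty . \tag{2.9}
$$

By (2.7), $\Lambda_\varepsilon\ge A-C\varepsilon$. For the opposite bound, take a cutoff $0\le\zeta\le1$ equal to $1$ on $B$, and note that
$$
V-(1-\zeta)\partial_sZ=\zeta V+(1-\zeta)(A-a)\ge0 .
$$
By (2.4), for any $\eta>0$ and small $\varepsilon$, the function $\zeta Z+\eta s$ is a supersolution of (2.3) for $s\in[0,1]$. The uniformly bounded variables $\varepsilon\log\|\mathcal U(1/\varepsilon,0)1\|_\infty$ thus have a nonpositive upper limit. Hence $\Lambda_\varepsilon\to A$ by (2.9).

Now fix $\varepsilon$ with $\Lambda_\varepsilon-A>-\delta/2$. Let $m_1$ be the solution of (2.1) corresponding to $M(0)=\mathbf 1_{B_1}$. By (2.5), $t^{-1}\log m_1\to\Lambda_\varepsilon-A$ uniformly on $\bar B$. By (2.8), $\int m_1$ has the same growth rate.

For a general datum, restart $m$ and $I$ at time $1$. Then $m-I$ solves (2.1) with zero datum and with the source
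$$
(a-A_c+\delta)I\le Ce^{-\delta t}\mathbf 1_B\le C(\omega,\varepsilon)\,e^{-\delta t/2}m_1 .
$$
Hence $m\le I+C(\omega,\varepsilon)m_1$. Conversely, $M(t,\cdot)\ge g(1,t)\inf_{B_1}M(1,\cdot)$ on $B_1$. Therefore $t^{-1}\log\mu\to\Lambda_\varepsilon-A$, and (2.2) gives the proposition. ∎

## 3. Regularity estimates

Fix $\omega$ satisfying (2.4), and take $s_0=-\varepsilon T_\varepsilon\to-\infty$. Heat kernel bounds give $w(s_0+1,0)\ge-C$, and $w\le C$ on $(s_0,s_0+1]\times\bar B$. By (2.7) and (2.4), there is therefore $\eta_\varepsilon\to0$ such that, for $s\ge s_0+2$ and $s_0<s'\le s-1$,
$$
\begin{aligned}
\max_{\bar B}w(s',\cdot)&\le w(s,0)+C+\eta_\varepsilon(1+|s|+|s'|),\\
0&\le w(s,0)+C+\eta_\varepsilon(1+|s|+|s_0|).
\end{aligned} \tag{3.1}
$$
We insert these bounds in (2.8), using $\eta_\varepsilon\le\delta/2$. For $s\ge s_0+1$ we obtain
$$
m(s/\varepsilon,x)\le e^{k(s)/\varepsilon}\Big(e^{-(\kappa|x|+c\cdot x/2)/\varepsilon}+J(s,x)\Big), \tag{3.2}
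$$
where
$$
k(s)=w(s+1,0)+C+C\eta_\varepsilon(1+|s|),\qquad \|J(s,\cdot)\|_{L^1\cap L^\infty}\le e^{-\delta(s-s_0)/2\varepsilon}.
$$

**Local bounds.** The norm $\|m(t)\|_\infty$ grows at most like $e^{Ct}$. So (3.2) gives $w(s+2,0)\le w(s+1,0)+C$ for bounded $s$. Combined with (2.5), this shows that $w-w(0,0)$ is locally bounded, uniformly in $\varepsilon$.

**Equicontinuity.** By Lemma 2.1(b), $\nabla w$ is then locally bounded. Convolve (2.3) in $x$ with a mollifier of width $\varepsilon$. The resulting right-hand side is locally bounded, so locally
$$|w(s,x)-w(s',x)|\le C(|s-s'|+\varepsilon).$$

Along subsequences, $w-w(0,0)$ therefore converges locally uniformly to a locally Lipschitz function $v$, which is semiconvex in $x$. By (3.1) and (3.2),
$$
v(s,x)\le C-\kappa|x|\qquad\text{for }s\le-2. \tag{3.3}
$$

## 4. Identification of the limit: proof of Theorem 1.2

### 4.1. The limit is stationary

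Apply the Feynman–Kac formula to $m$ between the slow times $s'<s$. The trajectories are $x+c(s-r)+\sqrt{2\varepsilon}\,\mathsf B(s-r)$, with $\mathsf B$ a standard Brownian motion. The exponent is $\varepsilon^{-1}$ times the functional
$$
\xi\mapsto w(s',\xi(s'))-w(0,0)-\tfrac12c\cdot\xi(s')+\int_{s'}^s\big(a(r/\varepsilon,\xi(r))-A_c\big)dr .
$$
These functionals are uniformly bounded above, by (3.2). They converge uniformly on compact sets of paths, by (2.4). Schilder's theorem and Varadhan's lemma [15] thus apply, with rate function $\frac14\int|\dot\xi+c|^2$. After expanding the square, they give
$$
v(s,x)=\max_{\xi(s)=x}\Big\{v(s',\xi(s'))-\int_{s'}^s\big(\tfrac14|\dot\xi|^2+V(\xi)\big)dr\Big\}. \tag{4.1}
$$

For $z\in\mathcal M$, let $u(z)=\inf_sv(s,z)$. By (4.1), $v(s,x)\ge u(z)-D(x,z)$ for all $z\in\mathcal M$.

For the converse, fix $(s,x)$ and let $s'\to-\infty$. By (3.3), the optimal paths in (4.1) have bounded action. Each of them therefore passes, at some time $s''\in[s',s'/2]$, through a point $y$ with $V(y)\le C/|s'|$. Along a subsequence, $y\to z\in\mathcal M$.

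Optimality gives $v(s,x)\le v(s'',y)-D(x,y)$. Moving from $y$ to $z$ at unit speed and then waiting at $z$ gives $v(s'',y)\le v(s_1,z)+C|y-z|$, for any fixed $s_1$ and $|s'|$ large. Hence $v(s,x)\le u(z)-D(x,z)$. We conclude that
$$
v(s,x)=\max_{z\in\mathcal M}\{u(z)-D(x,z)\}.
$$
In particular $v$ does not depend on $s$, and $u=v$ on $\mathcal M$. By (4.1), $v$ is a viscosity solution of $-|\nabla v|^2+V=0$.

### 4.2. Concentration

By (3.2) and Laplace's method,
$$\varepsilon\log\mu(s/\varepsilon)-w(0,0)\to\max_x\,(v-c\cdot x/2)$$
locally uniformly in $s$. This gives the convergence of $\psi_\varepsilon$, formula (1.4), $\max\psi=0$, and the concentration of $f_\varepsilon$ near $\{\psi=0\}$.

At a maximum point of a semiconvex function, the gradients at nearby points of differentiability tend to zero. The equation for $\psi$ thus gives $V=|c|^2/4$ on $\{\psi=0\}$. This proves (i).

If $\mathcal M=\{x_m\}$, then (1.4) and $\max\psi=0$ determine $\psi$. The function
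$$c\mapsto\max_x\big(-D(x,x_m)-c\cdot x/2\big)$$
is finite and convex on the ball of admissible velocities. Every maximizer $\bar x$ yields the subgradient $-\bar x/2$. The maximizer is therefore unique wherever this convex function is differentiable. So (iii) follows from (i) and (ii).

### 4.3. The population size

We prove (ii) at $t=0$; other times are treated in the same way. By (2.2),
$$
\frac1{\rho_\varepsilon(0)}=\frac{e^{-A_cT_\varepsilon}}{\mu(0)}+\int_{-T_\varepsilon}^0e^{A_cr}\frac{\mu(r)}{\mu(0)}\,dr. \tag{4.2}
$$
If $G(t,x)$ is Lipschitz in $t$ and bounded in $C^2$ with respect to $x$, then (2.1) gives
$$
\frac d{dt}\int me^{-G}dx=\int me^{-G}\big(a-A_c-\partial_tG+O(\varepsilon)\big)dx. \tag{4.3}
$$
For fixed $r<0$, the choice $G=\int_r^t(a-A_c)$ yields
$$
e^{A_cr}\frac{\mu(r)}{\mu(0)}=(1+o(1))\int f_\varepsilon(0,x)\,e^{-\int_r^0a(r',x)dr'}dx .
$$
By (i), the last integral can be restricted to $K$ up to $o(1)$. By Birkhoff's theorem, the restricted integral decays exponentially in $|r|$, uniformly in $\varepsilon$. It remains to dominate the terms of (4.2).

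For $r\le-L/\varepsilon$ with $L$ large, (3.1) and (3.2) give
$$
\log\frac{\mu(r)}{\mu(0)}\le\frac C\varepsilon+C\eta_\varepsilon|r|\le\frac{A_c}2|r| .
$$
They also give $-\log\mu(0)\le A_cT_\varepsilon/2$, so the first term of (4.2) tends to zero.

For $-L/\varepsilon\le r\le0$, use $G=\int_{-\infty}^te^{-(t-r')/\ell}\tilde a(r',x)\,dr'$. By the ergodic theorem, we can fix $\ell$ such that $\mathbb E\|G(0,\cdot)\|_{C(\bar B)}<\ell A_c/4$. Now $a-A_c-\partial_tG=\bar a-A_c+G/\ell$, and by (i) the mass concentrates near $\{\bar a=A_c\}\subset B$ uniformly on this time interval. So (4.3) and Birkhoff's theorem give
$$
\log\frac{\mu(r)}{\mu(0)}\le C+\int_r^0\Big(\frac{\|G(t,\cdot)\|_{C(\bar B)}}\ell+o(1)\Big)dt\le C(\omega)+\frac{A_c}2|r| .
$$
Dominated convergence proves (1.5). ∎

## 5. Approximation of the Lyapunov exponent

Assume (H1)–(H4). We compare $w$ with (1.3) over slow times of length $S/\varepsilon$. Let $H^\varepsilon$ be defined by (1.3) with
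$$
Y_i^\varepsilon(\sigma)=\gamma_i\sigma+Z(\sigma/\varepsilon,x_i).
$$
By (H4), $Y^\varepsilon$ converges in law to $Y$. We write $o_{\mathbb P}(1)$ for terms that tend to zero in probability.

### 5.1. Correctors

For $\theta\in(\frac12,1]$, define the stationary processes
$$
\chi(s,x)=\int_{-\infty}^se^{-(s-r)}\partial_rZ(r,x)\,dr,\qquad b_i(s)=\int_{-\infty}^se^{-2\theta P_i(s-r)}\partial_r\nabla Z(r,x_i)\,dr .
$$
They satisfy
$$\partial_s\chi=\partial_sZ-\chi,\qquad \dot b_i=\partial_s\nabla Z(s,x_i)-2\theta P_ib_i .$$
Let $\Xi(s)=\|\chi(s,\cdot)\|_{C^2(B_{R+1})}+\sum_i|b_i(s)|$, where $R$ is a large fixed radius.

By (H4), the increment $Z(s)-Z(r)$ has norm at most $C\sqrt{\varepsilon|s-r|}$ in $L^p(\Omega;C^2(B_{R+1}))$. Using (H1) for the first bound and an integration by parts for the second, we get
$$
\Xi\le C,\qquad\|\Xi(s)\|_{L^p}\le C\sqrt\varepsilon. \tag{5.1}
$$

**Lemma 5.1.** *For every $S>0$,*
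$$\mathbb E\sup_{s\le S/\varepsilon}\Big|\int_0^s\big(|b_i|^2-\varepsilon\beta_i/\theta\big)dr\Big|\to0 .$$

*Proof.* By the same integration by parts and (H4), $b_i/\sqrt\varepsilon$ converges in law, on bounded intervals, to the stationary Ornstein–Uhlenbeck process $\int_{-\infty}^se^{-2\theta P_i(s-r)}dW_i'(r)$. This process is ergodic and has second moment $\beta_i/\theta$. By (5.1), $|b_i|^2/\varepsilon$ is uniformly integrable. Hence
$$
\lim_{L\to\infty}\lim_{\varepsilon\to0}\mathbb E\Big|\frac1L\int_0^L\frac{|b_i|^2}\varepsilon\,ds-\frac{\beta_i}\theta\Big|=0 .
$$
Cut $[0,S/\varepsilon]$ into blocks of length $L$ and use stationarity. Times inside a block are controlled by the monotonicity of $s\mapsto\int_0^s|b_i|^2$. ∎

### 5.2. Lower bound

**Lemma 5.2.** *For all $i,j$ and $S>0$, every solution with $s_0\le-1$ satisfies*
$$w(S/\varepsilon,x_i)\ge w(0,x_j)+H^\varepsilon_{ij}(0,S)-o_{\mathbb P}(1).$$

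*Proof.* The paths $Y^\varepsilon$ are tight. By Lemma A.1(a), it is enough to consider itineraries that jump on a fixed finite grid. It therefore suffices to show, for fixed $0\le\sigma'<\sigma\le S$ and $\eta>0$, that
$$
w(\sigma/\varepsilon,x_i)\ge w(\sigma'/\varepsilon,x_j)+Y_j^\varepsilon(\sigma)-Y_j^\varepsilon(\sigma')-D_{ij}-(1+S)\eta-o_{\mathbb P}(1). \tag{5.2}
$$

*The jump.* Choose a Lipschitz path from $x_j$ to $x_i$ of duration $L$ and action at most $D_{ij}+\eta$. Put $s''=\sigma/\varepsilon-L-2\sqrt\varepsilon$ and apply (2.6) along this path. The term $\int\langle\partial_sZ\rangle$ is $o_{\mathbb P}(1)$, by an integration by parts, (2.4) and stationarity. Thus
$$
w(\sigma/\varepsilon,x_i)\ge w(s'',x_j)-D_{ij}-\eta-o_{\mathbb P}(1).
$$

*The stay.* Take $\theta=1$ and write $P=P_j$, $b=b_j$. On $[\sigma'/\varepsilon+\sqrt\varepsilon,\,s''-\sqrt\varepsilon]$ we use the path $\xi=x_j+y$, where
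$$
y(s)=2\int_s^\infty e^{-2P(r-s)}b(r)\,dr,\qquad\dot y=2(Py-b).
$$
The process $y$ also satisfies (5.1), and we take $R$ so large that $\xi$ stays in $B_R$. A direct computation gives
$$
\partial_s\nabla Z(s,x_j)\cdot y-|Py|^2-\tfrac14|\dot y|^2=|b|^2+\frac d{ds}\big(b\cdot y-\tfrac12Py\cdot y\big). \tag{5.3}
$$

The bottom of the spectrum of $-\Delta+|Pz|^2$ is $\operatorname{tr}P$. We may therefore choose $\varphi$ with
$$\int|\nabla\varphi|^2+|Pz|^2\varphi^2\,dz\le\operatorname{tr}P+\eta .$$
Since $\varphi$ is even, Taylor's formula gives
$$
\langle V\rangle+\varepsilon\|\nabla\varphi\|_2^2\le|Py|^2+\varepsilon(\operatorname{tr}P+\eta)+C(|y|+\sqrt\varepsilon)^3 .
$$

Let $\hat\chi$ be $\chi$ minus its first order Taylor polynomial at $x_j$. From $\partial_sZ=\partial_s\chi+\chi$ we get
$$
\langle\partial_sZ\rangle=\partial_sZ(s,x_j)+\partial_s\nabla Z(s,x_j)\cdot y+\frac d{ds}\langle\hat\chi\rangle-\langle\nabla\hat\chi\rangle\cdot\dot y+\langle\hat\chi\rangle .
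$$
The last two terms are $O((\Xi+|y|+\sqrt\varepsilon)^3)$. By (5.3), the integrand in (2.6) is thus at least
$$
\partial_sZ(s,x_j)+|b|^2-\varepsilon(\operatorname{tr}P+\eta)+\frac d{ds}\Big(b\cdot y-\tfrac12Py\cdot y+\langle\hat\chi\rangle\Big)-C(\Xi+|y|+\sqrt\varepsilon)^3 .
$$
By (5.1), the cubic term has expectation $O(\varepsilon^{\min(p,3)/2})=o(\varepsilon)$, so its integral is $o_{\mathbb P}(1)$. All boundary terms are $o_{\mathbb P}(1)$ as well, including the terms $|y|^2/\sqrt\varepsilon$ in (2.6). Lemma 5.1 now gives (5.2). ∎

### 5.3. Upper bound

Fix $\theta\in(\frac12,1)$ and put $\eta=1-\theta$. Let $Q_i(x)=\frac12P_i(x-x_i)\cdot(x-x_i)$. We use smooth functions $\phi_i$, constant outside a ball $B_R\supset B$, and numbers $r,\eta'>0$, with the following properties. The balls $B_r(x_i)$ are disjoint.

1. $0\le\phi_i\le\min(D(\cdot,x_i),D_*+1)+\eta$.
2. On a neighborhood $\mathcal N_i\subset B_R$ of $x_i$, we have $\phi_i=\theta Q_i$ and $V\ge\theta|\nabla Q_i|^2$.
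3. $|\nabla\phi_i|^2\le\theta V$ outside $\bigcup_{j\ne i}B_r(x_j)$.
4. $\phi_j-\phi_i\ge\theta^2D_{ij}+\eta'$ on $B_r(x_i)$, for $j\ne i$.

To construct them, take $\nu>0$ small and let
$$g_i=\big(\min(D(\cdot,x_i),D_*+1)-\nu\big)_+ .$$
This function vanishes near $x_i$, is constant at infinity, and satisfies $|\nabla g_i|^2\le V$. Choose $\nu'\le\nu$ so small that $\{Q_i\le\nu'\}$ lies in the interior of $\{g_i=0\}$ and $V\ge\theta|\nabla Q_i|^2$ on it. Let $F$ be smooth with $0\le F'\le1$, equal to the identity near $0$ and constant on $[\nu',\infty)$. Set
$$\phi_i=\theta F(Q_i)+\theta g_i^h,$$
where $g_i^h$ is a mollification of $g_i$ of width $h$. The gradients of the two terms have disjoint supports, and $V$ is bounded below away from the peaks. So properties 1–4 hold if we choose first $r$ and then $h$ small.

With constants $\eta_1$ and $C_1$ to be fixed below, define
$$
Y_i^{\theta,\varepsilon}(\sigma)=Z(\sigma/\varepsilon,x_i)+\int_0^{\sigma/\varepsilon}\Big[(1+\eta)|b_i|^2+\varepsilon(2\eta-\theta\operatorname{tr}P_i)+C_1\mathbf 1_{\{\Xi>\eta_1\}}\Big]ds .
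$$
Let $H^{\theta,\varepsilon}$ be defined by (1.3) with these paths and the costs $\theta^2D_{ij}$.

By (5.1), $\mathbb P(\Xi>\eta_1)=O(\varepsilon^{p/2})=o(\varepsilon)$. Together with Lemma 5.1, this shows that
$$
\mathbb E\sup_{\sigma\le S}\big|Y_i^{\theta,\varepsilon}(\sigma)-Z(\sigma/\varepsilon,x_i)-\gamma_i^\theta\sigma\big|\to0, \tag{5.4}
$$
with constants $\gamma_i^\theta$ that tend to $\gamma_i$ as $\theta\to1$.

**Lemma 5.3.** *If $w(0,\cdot)\le\max_j(u_j^0-\phi_j)$ for some numbers $u_j^0$, then*
$$
w(S/\varepsilon,x)\le\max_{i,j}\big\{u_j^0+H_{ij}^{\theta,\varepsilon}(0,S)-\phi_i(x)\big\}+C\big(\Xi(0)+\Xi(S/\varepsilon)+\varepsilon\big).
$$

*Proof.* Put $u_i(s)=\max_j\{u_j^0+H_{ij}^{\theta,\varepsilon}(0,\varepsilon s)\}$. These functions are Lipschitz, and $u_i(0)\ge u_i^0$. An itinerary can be extended by waiting or by a final jump, so
$$
\dot u_i\ge\frac d{ds}Y_i^{\theta,\varepsilon}(\varepsilon s),\qquad u_i\ge u_j-\theta^2D_{ij}. \tag{5.5}
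$$
Let $0\le\zeta\le1$ be a cutoff equal to $1$ on $B_R$ and supported in $B_{R+1}$. Define $w_i=u_i-\phi_i+q_i$, where
$$
q_i(s,x)=\zeta(x)\Big[\chi(s,x)+\big(b_i-\nabla\chi(s,x_i)\big)\cdot(x-x_i)\Big]-\chi(s,x_i).
$$
Note that $\|q_i\|_{C^2}\le C\Xi$. Let $\mathcal R_i$ be the left side minus the right side of (2.3), evaluated at $w_i$. Then
$$
\mathcal R_i=\dot u_i-\partial_sZ(s,x_i)+E_i+\hat V-\varepsilon\Delta w_i-|\nabla w_i|^2,
$$
where
$$
\hat V=\zeta V+(1-\zeta)(A-a),\qquad E_i=\zeta\big[-\chi+(\nabla\chi(s,x_i)-2\theta P_ib_i)\cdot(x-x_i)\big]+\chi(s,x_i).
$$
We have $|E_i|\le C\Xi$. Also, $\hat V=V$ on $B_R$ and $\hat V\ge\delta$ outside $B_R$.

*Times with $\Xi>\eta_1$.* By (5.5), $\mathcal R_i\ge-C+C_1\mathbf 1_{\{\Xi>\eta_1\}}$ everywhere, with $C$ independent of $\eta_1$ and $C_1$. We take $C_1=C$. At these times all the $\mathcal R_i$ are then nonnegative.

*Times with $\Xi\le\eta_1$.* In $\mathcal N_i$, with $y=x-x_i$, we have
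$$
\begin{gathered}
\nabla w_i=-\theta P_iy+b_i+O(\Xi|y|),\qquad\Delta w_i=-\theta\operatorname{tr}P_i+O(\Xi),\\
E_i=-2\theta P_ib_i\cdot y+O(\Xi|y|^2).
\end{gathered}
$$
The terms in $P_ib_i\cdot y$ cancel in $\mathcal R_i$. Property 2 and (5.5) give
$$
\mathcal R_i\ge\eta|b_i|^2+2\eta\varepsilon+\theta\eta|P_iy|^2-C\Xi\big(|y|^2+|b_i|^2+\varepsilon\big)\ge\eta\varepsilon,
$$
provided $\eta_1$ is small.

Outside $\mathcal N_i\cup\bigcup_{j\ne i}B_r(x_j)$, property 3 shows that $\hat V-|\nabla\phi_i|^2$ is bounded below by a positive constant. The other terms are at least $-C(\Xi+\varepsilon)$. So $\mathcal R_i\ge\eta\varepsilon$ there too.

Thus $\mathcal R_j$ can be negative only in a ball $B_r(x_i)$ with $i\ne j$. In this ball, property 4 and (5.5) give $w_j\le w_i-\eta'/2$ for small $\eta_1$. Hence
$$
\sum_j\mathcal R_je^{w_j/\varepsilon}\ge e^{w_i/\varepsilon}\big(\eta\varepsilon-CNe^{-\eta'/2\varepsilon}\big)\ge0 .
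$$

We have shown that $\sum_je^{w_j/\varepsilon}$ is a supersolution of the linear equation for $M$ at all times. The comparison principle gives the lemma. ∎

### 5.4. Proof of Theorem 1.3

Write $h(S)=\mathbb E\max_{i,j}H_{ij}(0,S)$, which is finite by Lemma A.1(b).

Apply Lemma 5.3 with $M(0)=1$ and $u_j^0=D_*+2$, and use (2.9) with $T=S/\varepsilon^2$. By (5.4) and Lemma A.1(a),(b), we can pass to the limit in the expectation, first as $\varepsilon\to0$ and then as $\theta\to1$. We obtain
$$
\limsup_{\varepsilon\to0}\frac{\Lambda_\varepsilon-A}\varepsilon\le\frac{h(S)+D_*+2}S .
$$

Conversely, Lemma 5.2 and (2.5) give, with $C$ independent of $S$,
$$
\varepsilon\log g\Big(-\frac1\varepsilon,\frac S{\varepsilon^2}+\frac1\varepsilon\Big)\ge\max_{i,j}H_{ij}^\varepsilon(0,S)-C-o_{\mathbb P}(1).
$$
By (2.7), the left side is also at least $Z(S/\varepsilon,x_1)-C(1+S)$, which is bounded in $L^p$. Fatou's lemma and (2.9) yield
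$$
\liminf_{\varepsilon\to0}\frac{\Lambda_\varepsilon-A}\varepsilon\ge\frac{h(S)-C}S .
$$
Letting $S\to\infty$ proves that $\Gamma$ exists and that $\Lambda_\varepsilon=A+\varepsilon\Gamma+o(\varepsilon)$. Then (1.6) follows from (1.2). The cases $N=1$ and $W=0$ are immediate from (1.3).

Let $N=2$. Set $u_i(\sigma)=\max_jH_{ij}(0,\sigma)$ and $L_i=u_i-Y_i$. The functions $L_i$ are continuous and nondecreasing, and $X=u_1-u_2$ stays in $[-D_{12},D_{12}]$.

If $L_1$ increases on an interval, then an optimal itinerary makes its last jump to peak $1$ in that interval, and $X=-D_{12}$ at the time of this jump. So $L_1$ increases only when $X=-D_{12}$. Similarly, $L_2$ increases only when $X=D_{12}$. Hence $X$ is a Brownian motion with drift $\lambda$ and variance $\vartheta$, reflected at $\pm D_{12}$.

Its law converges to the density $\pi(y)\propto e^{2\lambda y/\vartheta}$, and $\mathbb EL_1(S)/S\to\frac\vartheta2\pi(-D_{12})$; see [16]. Therefore
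$$
\Gamma=\gamma_1+\frac\vartheta2\,\pi(-D_{12})=\gamma_1+\frac{\lambda}{e^{4\lambda D_{12}/\vartheta}-1},
$$
which is (1.7). ∎

## 6. Selection among the peaks: proof of Theorem 1.4

The existence of $U$ is Lemma A.1(c). Fix $S$, and put $s_1=-S/\varepsilon$ and $u_j^0=w(s_1,x_j)$. Since $\varepsilon^2T_\varepsilon\to\infty$, stationarity allows us to use Sections 3 and 4 at time $s_1$, with convergence in probability.

Use (1.4) and property 1 on a large ball, and (3.2) outside it. With probability tending to one, we get
$$
M(s_1/\varepsilon,x)\le\exp\Big(\frac1\varepsilon\max_j\big(u_j^0+2\eta-\phi_j(x)\big)\Big)+e^{(u_1^0+C)/\varepsilon}\,e^{c\cdot x/2\varepsilon}J(s_1,x).
$$
We propagate the two terms separately up to time $0$. At the points $x_i$, the second one contributes at most
$$\exp\big(u_1^0/\varepsilon+C(1+S)/\varepsilon^2-\delta T_\varepsilon/2\big).$$
By (2.5), $M(0,x_i)\ge\exp(u_1^0/\varepsilon-C(1+S)/\varepsilon^2)$, so this contribution is negligible.

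Lemma 5.3 applies to the first term. Property 4 gives $\phi_k(x_i)\ge\theta^2D_{ik}$, so at $x=x_i$ the maximum in that lemma is attained with final index $i$. Now let $\theta\to1$, using (5.4) and Lemma A.1(a). Together with Lemma 5.2, this gives
$$
w(0,x_i)=\max_j\big\{u_j^0+H_{ij}^\varepsilon(-S,0)\big\}+o_{\mathbb P}(1).
$$
Consequently, with all kernels evaluated on $(-S,0)$,
$$
\big|w(0,x_i)-w(0,x_1)-(H_{i1}^\varepsilon-H_{11}^\varepsilon)\big|\le\max_j\big|H^\varepsilon_{ij}-H^\varepsilon_{1j}-H^\varepsilon_{i1}+H^\varepsilon_{11}\big|+o_{\mathbb P}(1).
$$
The kernel $H^\varepsilon$ converges in law to $H$. With probability tending to one as $S\to\infty$, the corresponding maximum for $H$ vanishes and $H_{i1}-H_{11}=U_i$. Hence $(w(0,x_i)-w(0,x_1))_i$ converges in law to $U$. Theorem 1.2(i) then gives the convergence of $\psi_\varepsilon(0,\cdot)$.

The law of $U$ does not depend on $c$. The convexity argument of Section 4.2 and Fubini's theorem therefore give a unique maximum point, almost surely, for almost every $c$. By Theorem 1.2(i), any limit in law of $(\psi_\varepsilon(0,\cdot),f_\varepsilon(0,\cdot))$ is a pair $(\psi,f)$ in which $f$ is a probability measure carried by $\{\psi=0\}$. Thus $f=\delta_{\bar x}$ when the maximum point is unique.

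For $N=2$, the variable $U_1-U_2$ has the limiting law $\pi$ of the process $X$ in Section 5.4. ∎

## 7. An illustrating example and the sharpness of the assumptions

### 7.1. Periodic and random seasons

Let $d=1$ and $a=\bar a+e(t)\alpha(x)$, with $e(t)\in\{-1,1\}$. We compare two environments with the same mean landscape.

*Periodic alternation.* Here $\gamma_i=-P_i$ and $\Gamma=-\min_iP_i<0$. If the flattest peak $x_k$ is unique, then $U_i-U_k=-D_{ik}$, and
$$\psi=-D(\cdot,x_k)-cx/2+\mathrm{const}.$$
For $\alpha=0$, this identifies the limit measure in the equal-velocity problem of [7], for almost every $c$, when the peaks are non-degenerate and the flattest one is unique.

*Random flips at rate $q$.* Now $\mathbb E\,e(0)e(t)=e^{-2q|t|}$, and
$$
\gamma_i=\frac{\alpha'(x_i)^2}{4qP_i}-P_i,\qquad\vartheta=\frac{(\alpha(x_1)-\alpha(x_2))^2}q .
$$
With one peak, $\Gamma>0$ exactly when $\alpha'(x_1)^2>2q|\bar a''(x_1)|$. In that case the critical speed $c^*_\varepsilon$ exceeds $2\sqrt A$ for small $\varepsilon$, which does not happen under periodic alternation.

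With two peaks and $\vartheta>0$, formula (1.7) gives $\Gamma>\max(\gamma_1,\gamma_2)$. If $c=0$, the limiting population sits at $x_1$ with probability
$$\big(1+e^{-2\lambda D_{12}/\vartheta}\big)^{-1},$$
and at $x_2$ otherwise.

### 7.2. Proof of Proposition 1.5

Keep the form $a=\bar a+e\alpha$, with a single non-degenerate peak $x_1$. Let $\alpha\in C_c^\infty(B)$ vanish near $x_1$ and satisfy $2c_1:=\alpha(x_*)-V(x_*)>0$ at some point $x_*$.

Let $e$ be a stationary renewal sequence of cycles. In a cycle of length $2\ell$, we have $e=1$ during the first half and $e=-1$ during the second half. This environment is ergodic and has mean zero. The half-length $\ell_t$ of the cycle covering time $t$ can be given any law on $[1,\infty)$. Since $\tilde a=0$ near $x_1$, we have $W=W'=0$ and $\Gamma=-P_1$.

We apply (2.6) to a path that stays at $x_1$, except in the first halves of the cycles with $\varepsilon\ell\ge L$. In such a half, the path moves to $x_*$ in one unit of slow time, waits there, and returns during the last unit.

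For a large fixed $L$, each excursion contributes at least $c_1\varepsilon\ell$ to the integral in (2.6). At $x_1$, the integrand is at least $-\varepsilon(P_1+\eta)$, for a suitable $\varphi$ and small $\varepsilon$. The ergodic theorem gives
$$
\Lambda_\varepsilon-A\ge-\varepsilon(P_1+\eta)+\frac{c_1}2\,\mathbb P(\ell_0\ge L/\varepsilon).
$$
The tail of $\ell_0$ can decay arbitrarily slowly, which proves the second claim.

For the first claim, take $\mathbb P(\ell_0=2^k)=2^{-k}$ for $k\ge1$. Complete cycles have zero integral, so
$$\Big|\int_0^Te\,dt\Big|\le\min(T,\ell_0)+\min(T,\ell_T).$$
The right side has second moment $O(T)$, so (H4) holds with $p=2$. On the other hand, $\mathbb P(\ell_0\ge L/\varepsilon)\ge\varepsilon/L$. Since $\eta$ is arbitrary,
$$\liminf\frac{\Lambda_\varepsilon-A}\varepsilon\ge\Gamma+\frac{c_1}{2L}. \qquad ∎$$

**Remark.** Non-degeneracy cannot be dropped either. Suppose that $\nabla^2\bar a(x_1)$ has a null vector $\mathbf k$ with $\Sigma_1\mathbf k\cdot\mathbf k>0$. Subtract from $a$ the function $\eta|x-x_1|^2/(1+|x-x_1|^2)$. This can only decrease $\Lambda_\varepsilon$, and it leaves one non-degenerate peak, whose coefficient $\gamma_1$ tends to infinity as $\eta\to0$. By Theorem 1.3, $(\Lambda_\varepsilon-A)/\varepsilon\to+\infty$.

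## Appendix A. Properties of the switching problem

**Lemma A.1.** *(a) The supremum in (1.3) is attained, and it depends continuously on the path and on the positive costs. If we allow only one jump at each time $kS/K$, $1\le k\le K$, the resulting value converges to $H_{ij}(0,S)$ as $K\to\infty$, uniformly on compact sets of paths.*

*(b) For fixed $\theta$ and $S$, the variables $\max_{i,j}H_{ij}^{\theta,\varepsilon}(0,S)$ are uniformly integrable. Their limits in law as $\varepsilon\to0$ are dominated by an integrable variable, uniformly in $\theta$.*

*(c) Under (H5), almost surely, $H_{ij}(-S,0)-H_{1j}(-S,0)$ is independent of $j$ and $S$ for large $S$.*

*Proof.* The case $N=1$ is immediate. Let $N\ge2$, and let $D_->0$ be the smallest cost of a jump.

(a) On a compact set of paths, choose $h$ such that all oscillations over intervals of length $h$ are at most $D_-/2$. An itinerary with $n$ jumps then has value at most $C(1+S/h)-nD_-/2$. So only a bounded number of jumps matters. This gives attainment and continuity. For the last assertion, move each jump to a neighboring grid point, and merge simultaneous jumps by the triangle inequality.

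(b) Fix $q\in(2,p)$, and write $Z_i(\sigma)=Z(\sigma/\varepsilon,x_i)$. We have $|y|-D_-\le D_-^{1-q}|y|^q$. Hence
$$
\max_{i,j}H_{ij}^{\theta,\varepsilon}(0,S)\le C+C\sum_i\|Z_i\|_{q\text{-var}}^q+\sum_i\|Y_i^{\theta,\varepsilon}-Z_i\|_{1\text{-var}},
$$
where the $q$-variation and the total variation are taken on $[0,S]$.

The total variations are uniformly integrable. Indeed, $\int_0^{S/\varepsilon}|b_i|^2$ is bounded in $L^{p/2}$, and $\int_0^{S/\varepsilon}\mathbf 1_{\{\Xi>\eta_1\}}$ tends to zero in $L^1$.

For the $q$-variation we use the standard dyadic argument. Let $\Delta_{n,k}$ be the increments of $Z_i$ over the dyadic subintervals of $[0,S]$ of level $n$. An interval with dyadic endpoints is a union of dyadic intervals, at most two of each level. Minkowski's inequality therefore gives
$$
\|Z_i\|_{q\text{-var}}\le2\sum_{n\ge0}\Big(\sum_k|\Delta_{n,k}|^q\Big)^{1/q}.
$$
By (H4), the $n$-th term has $L^p$ norm at most $C2^{n(1/q-1/2)}$. So $\|Z_i\|^q_{q\text{-var}}$ is bounded in $L^{p/q}$.

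From below, the maximum is at least $Y_1^{\theta,\varepsilon}(S)$, which is uniformly integrable. The same bounds apply to the Brownian limits, uniformly in $\theta$.

(c) Let $k$ be the index of the largest coordinate of $\gamma+\mathbf v$, and let $\alpha_0>0$ be the gap to the next one. For any $\ell$, the event
$$
\max_i\sup_{0\le\sigma\le\ell}|W_i(\sigma)-\mathbf v_i\sigma|\le D_-/8
$$
has positive probability, because $\mathbf v$ lies in the range of the covariance matrix.

On this event, consider a portion of an itinerary, of duration $\ell'$, that avoids $k$. Its value, including its internal jump costs, is smaller than that of staying at $k$ by at least $\alpha_0\ell'-D_-/2$.

It follows that an optimal itinerary on $[0,\ell]$ never leaves $k$ and returns, since removing the excursion would also save at least $2D_-$. Nor can it avoid $k$ for longer than $(2D_*+D_-)/\alpha_0$, since a detour through $k$ costs at most $2D_*$. For large $\ell$, every optimal itinerary is therefore at $k$ at time $\ell/2$, and
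$$
H_{ij}(0,\ell)=H_{ik}(\ell/2,\ell)+H_{kj}(0,\ell/2)\qquad\text{for all }i,j.
$$

By independence of increments, such a factorization occurs almost surely on some interval $[-(n+1)\ell,-n\ell]$. Finally, the composition rule
$$H_{ij}(\sigma',\sigma)=\max_l\{H_{il}(\sigma'',\sigma)+H_{lj}(\sigma',\sigma'')\}$$
shows that, for $S\ge(n+1)\ell$, the quantity $H_{ij}(-S,0)$ is the sum of a term depending only on $i$ and a term depending only on $(j,S)$. ∎
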